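\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\title[The universal property of sprawls]{A covering space proof of the \\ universal property of sprawls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erickson's theorem that the sprawl generated by an automorphism of a Cartan geometry is universal among geometries having an automorphism with the same local behavior. The only geometric input is that a geometric map over a connected base is determined by one of its values. In place of developments and the Frobenius theorem, we use a finite covering space glued from two trivial pieces. The argument also yields a description of the sprawl that involves neither paths nor homotopies.
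\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a rigid geometric structure is determined by very little data, yet it can constrain the structure on a large scale. The Ferrand--Obata theorem in conformal geometry is the classical instance, and its extension by Frances \cite{Frances} to parabolic geometries of rank one shows how well Cartan geometries are suited to questions of this kind.

In \cite{Erickson}, Erickson isolates the part of a Cartan geometry that is forced by the behavior of one automorphism on one open set. He glues the iterates of the open set into a new geometry, the \emph{sprawl}, with identifications prescribed by certain loops that contract inside their own images. His main theorem \cite[Theorem 3.12]{Erickson} says that the sprawl maps to every geometry having an automorphism with the same local behavior. The formula for this map is evident, and the difficulty is to see that it respects the identifications. The original proof lifts each loop to the Cartan bundle and then to the sprawl, and compares its development with that of a path in the target. It rests on a lemma saying that development detects thinly null-homotopic loops, for which it uses the fundamental theorem of nonabelian calculus, a curvature computation, the Frobenius theorem, and a patching argument. We know of no other proof. The later paper \cite{EricksonHolonomy} simplifies some of the original applications, but it does so by avoiding sprawls.

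We prove the theorem, stated below as Theorem \ref{universal}, by an elementary argument in the base manifold. The image of a loop can be covered by two open sets with small components. Over each component, we number the finitely many local maps that have to be compared. Where the two open sets overlap, the two numberings differ by a partial bijection, which we complete to a permutation. With only two open sets there is no cocycle condition to check, so these permutations define a covering space. A null-homotopic loop lifts to a loop in any covering space, and this is exactly the required compatibility.

Completing partial bijections to permutations is the idea behind Marshall Hall's theorem on free groups \cite{Hall}, which Stallings \cite{Stallings} recast as the completion of an immersion of finite graphs to a covering. Covers by two families of small disjoint sets are a standard way to express that a space is one-dimensional; see \cite{Ostrand}. Thin loops go back to Barrett \cite{Barrett} and, in a variant form, to Caetano and Picken \cite{CaetanoPicken}. The closest topological results that we know are the factorizations through trees of thin $C^1$ loops, due to Tlas \cite{Tlas}, and of null-homotopic loops in one-dimensional spaces \cite[Theorem 3.7]{CannonConner}. We use none of these results, and no result of \cite{Erickson}. Beyond calculus on manifolds, we need only Whitney's embedding theorem, Sard's theorem for functions of one variable, and homotopy lifting for covering spaces.

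\section{Preliminaries}\label{preliminaries}

We recall the few notions that we need; see \cite{Sharpe} or \cite{CapSlovak} for background. Manifolds are Hausdorff and second countable. Paths and loops in manifolds are piecewise smooth, while homotopies need only be continuous. Fix a Lie group $G$ and a closed subgroup $H$ with $G/H$ connected. We write $q$ for the projection of any principal $H$-bundle.

\begin{definition}
A \emph{Cartan geometry of type $(G,H)$} over $M$ is a principal $H$-bundle $\mathscr{G}\to M$ with a $\mathfrak{g}$-valued $1$-form $\omega$ that is an isomorphism on each tangent space, satisfies $\mathrm{R}_h^*\omega=\Ad_{h^{-1}}\omega$ for $h\in H$, and sends the fundamental vector field of each $Y\in\mathfrak{h}$ to $Y$.
\end{definition}

\begin{definition}
A \emph{geometric map} $f:(\mathscr{G},\omega)\to(\mathscr{Q},\upsilon)$ is a smooth $H$-equivariant map with $f^*\upsilon=\omega$. It is a \emph{geometric embedding} if it is injective, and an \emph{automorphism} if it is a bijection from a geometry to itself. The induced map of base manifolds is also written $f$.
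\end{definition}

The following standard fact is all the geometry that we will use.

\begin{lemma}\label{rigidity}
Let $V\subseteq M$ be open and connected. Two geometric maps $(q^{-1}(V),\omega)\to(\mathscr{Q},\upsilon)$ that agree at one element are equal.
\end{lemma}

\begin{proof}
The set $Z$ on which they agree is closed and $H$-invariant. For $X\in\mathfrak{g}$, both maps send integral curves of $\omega^{-1}(X)$ to integral curves of $\upsilon^{-1}(X)$. Hence, if $u\in Z$, then $\exp(\omega^{-1}(X))u\in Z$ for all small $X$. These elements fill a neighborhood of $u$ by the inverse function theorem, so $Z$ is open. Thus $q(Z)$ is nonempty, open, and closed in $V$.
\end{proof}

\section{Sprawls}\label{sprawls}

We begin by naming the two properties of a gluing that matter for the argument. We then recall Erickson's construction, including the short verification that it makes sense. The proof of the universal property occupies Section \ref{proofsection}.

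\subsection{The set-up and admissible gluings}

Let $(\mathscr{G},\omega)$ be a Cartan geometry of type $(G,H)$ over a connected manifold $M$. Fix $\alpha\in\Aut(\mathscr{G},\omega)$, an element $e\in\mathscr{G}$, and a connected open set $U\subseteq M$ containing $q(e)$ and $q(\alpha(e))$. For $i\in\mathbb{Z}$, put
\[
U_i:=\alpha^i(U)\qquad\text{and}\qquad x_i:=q(\alpha^i(e)).
\]
Then $x_{i+1}\in U_i\cap U_{i+1}$, and we let $C_i$ be the connected component of $U_i\cap U_{i+1}$ containing $x_{i+1}$.

To glue disjoint copies of the sets $U_i$ over $M$, we have to say which copies are identified above each point.

\begin{definition}
A \emph{gluing} $\approx$ assigns to each $x\in M$ an equivalence relation $\approx_x$ on $\{i\in\mathbb{Z}:x\in U_i\}$. It is \emph{admissible} if
\begin{itemize}
\item[(G1)] $i\approx_{x_{i+1}}i+1$ for every $i\in\mathbb{Z}$, and
\item[(G2)] whenever $i\approx_x j$, we have $i\approx_y j$ for all $y$ in the connected component of $x$ in $U_i\cap U_j$.
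\end{itemize}
\end{definition}

An admissible gluing identifies the $i$th and $(i+1)$st copies over all of $C_i$. These identifications alone generate the \emph{na\"ive gluing} of \cite[Section 3.1]{Erickson}. That gluing can violate (G2) for non-adjacent copies, and its quotient then fails to be Hausdorff. The sprawl is designed to repair this.

\subsection{The definition of the sprawl}

The definitions and the proposition in this subsection come from \cite[Section 3.2]{Erickson}, with a change of notation.

\begin{definition}
A path $\gamma:[0,1]\to M$ is \emph{incremented from $i$ to $j$} if there are a partition $0=t_0<\cdots<t_\ell=1$ and integer \emph{labels} $i=k_0,\dots,k_{\ell-1}=j$ such that $\gamma([t_n,t_{n+1}])\subseteq U_{k_n}$ for $0\leq n<\ell$, and
\[
|k_n-k_{n-1}|=1\quad\text{and}\quad\gamma(t_n)\in C_{\min(k_{n-1},k_n)}\qquad\text{for }0<n<\ell.
\]
\end{definition}

\begin{definition}
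A loop is \emph{thinly null-homotopic}, or simply \emph{thin}, if it is null-homotopic inside its own image with the base point fixed. We write $i\sim_x j$ if some thin loop based at $x$ is incremented from $i$ to $j$, and call $\sim$ \emph{sprawl-equivalence}.
\end{definition}

\begin{proposition}\label{admissible}
Sprawl-equivalence is an admissible gluing. Moreover, $i\sim_x j$ if and only if $i+1\sim_{\alpha(x)}j+1$.
\end{proposition}

\begin{proof}
Constant loops give reflexivity and reversed loops give symmetry. Concatenation gives transitivity, once we merge the two equally labeled segments at the junction. The constant loop at $x_{i+1}$, with labels $i$ and $i+1$, gives (G1).

For (G2), let $\gamma$ be a thin loop at $x$ incremented from $i$ to $j$, and let $\delta$ be a path from $y$ to $x$ in $U_i\cap U_j$, with reverse $\bar\delta$. The concatenation $\delta\star\gamma\star\bar\delta$ is thin, since we can contract $\gamma$ and then retract along $\delta$. Absorbing $\delta$ into the first segment and $\bar\delta$ into the last shows that it is incremented from $i$ to $j$.

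Finally, $\alpha^{\pm1}$ preserves thinness and shifts all labels by $\pm1$.
\end{proof}

Form the quotient of $\bigsqcup_i\,\{i\}\times U_i$ in which $(i,x)$ and $(j,x)$ are identified when $i\sim_x j$. By (G2), the copies are glued by the identity along open sets, so each embeds as an open subset. The quotient is Hausdorff. Indeed, points over distinct points of $M$ are separated by pulling back neighborhoods from $M$. If $i\not\sim_x j$, then $(i,x)$ and $(j,x)$ are separated by the two copies of the component of $x$ in $U_i\cap U_j$, which are disjoint by (G2). We therefore have a manifold with a local diffeomorphism to $M$, along which we can pull back $\mathscr{G}$. The result is the principal $H$-bundle
\[
\mathscr{F}=\{[i,u]:i\in\mathbb{Z},\ u\in q^{-1}(U_i)\},
\]
where $[i,u]=[j,u']$ if and only if $u=u'$ and $i\sim_{q(u)}j$.

\begin{definition}
Define $\sigma:\mathscr{F}\to\mathscr{G}$ by $\sigma[i,u]:=u$. The Cartan geometry $(\mathscr{F},\sigma^*\omega)$ is the \emph{sprawl of $(q^{-1}(U),\omega)$ generated by $\alpha$ from $e$}.
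\end{definition}

By Proposition \ref{admissible}, $\tilde\alpha[i,u]:=[i+1,\alpha(u)]$ defines an automorphism of the sprawl. We regard $q^{-1}(U)$ as an open subset of $\mathscr{F}$ via $u\mapsto[0,u]$. Then $\tilde\alpha^i(u)=[i,\alpha^i(u)]$, which recovers the notation of \cite{Erickson}.

\subsection{The universal property of sprawls}\label{proofsection}

We need two lemmas. The first expresses the fact that the image of a path is at most one-dimensional. Embed $M$ in some $\mathbb{R}^N$, and measure distances there.

\begin{lemma}\label{twosets}
For every path $\gamma$ in $M$ and every $\varepsilon>0$, there are open sets $A,B\subseteq M$ such that $\gamma([0,1])\subseteq A\cup B$ and every connected component of $A$ or of $B$ has diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $0<d<\varepsilon/\sqrt{N}$. By Sard's theorem, the critical values of the $N$ coordinates of the finitely many smooth pieces of $\gamma$ form a null set $Z\subseteq\mathbb{R}$, so we can choose $r\notin Z+d\mathbb{Z}$. Let $\Sigma\subseteq\mathbb{R}^N$ be the grid of hyperplanes on which some coordinate lies in $r+d\mathbb{Z}$. Each piece of $\gamma$ is transverse to each of these hyperplanes, so $\gamma([0,1])\cap\Sigma$ is finite by compactness.

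Let $A:=M\setminus\Sigma$; each of its components lies in a cube of side $d$. Choose pairwise disjoint open balls of diameter less than $\varepsilon$ around the points of $\gamma([0,1])\cap\Sigma$, and let $B$ be the intersection of their union with $M$.
\end{proof}

The second lemma is a monodromy theorem for thin loops.

\begin{lemma}\label{monodromy}
If $\approx$ is an admissible gluing, then $i\sim_x j$ implies $i\approx_x j$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a thin loop at $x$, incremented by $0=t_0<\cdots<t_\ell=1$ and $i=k_0,\dots,k_{\ell-1}=j$. Let $S$ be the finite set of these labels. By (G1) and (G2),
\begin{equation}\label{junction}
k_{n-1}\approx_{\gamma(t_n)}k_n\qquad\text{for }0<n<\ell.
\end{equation}
Choose $\varepsilon>0$ so that, for each $n$, every point of $M$ within $\varepsilon$ of the compact set $\gamma([t_n,t_{n+1}])$ lies in $U_{k_n}$. Take $A$ and $B$ from Lemma \ref{twosets}.

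For $y\in A$, let $A_y$ be the component of $A$ containing $y$. For those $k\in S$ with $A_y\subseteq U_k$, define
\[
a_y(k):=\min\{m\in S: A_y\subseteq U_m\text{ and }m\approx_y k\}.
\]
By (G2), the partially defined map $a_y$ depends only on $A_y$. For $k$ and $k'$ in its domain,
\begin{equation}\label{numbering}
a_y(k)=a_y(k')\quad\Longleftrightarrow\quad k\approx_y k'.
\end{equation}
Define $B_y$ and $b_y$ for $y\in B$ in the same way, so that \eqref{numbering} also holds for $b_y$.

Now let $y\in A\cap B$. By \eqref{numbering}, the rule $a_y(k)\mapsto b_y(k)$, for $k$ in both domains, is a well-defined bijection between two subsets of the finite set $S$. Extend it to a permutation $\pi_y$ of $S$, making a single choice for each pair of components $(A_y,B_y)$. Then $\pi_y$ is locally constant in $y$. Gluing $A\times S$ to $B\times S$ over $A\cap B$ by $(y,s)\mapsto(y,\pi_y(s))$ thus produces a covering space $E\to A\cup B$.

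We lift $\gamma$ to $E$. For $t\in[t_n,t_{n+1}]$ and $y=\gamma(t)$, set
\[
\hat\gamma(t):=\begin{cases}(y,a_y(k_n))\in A\times S&\text{if }y\in A,\\ (y,b_y(k_n))\in B\times S&\text{if }y\in B.\end{cases}
\]
These expressions are defined by the choice of $\varepsilon$, and they agree in $E$ when $y\in A\cap B$ by the choice of $\pi_y$. At $t=t_n$, the labels $k_{n-1}$ and $k_n$ give the same point by \eqref{junction} and \eqref{numbering}. Since $a_y$ and $b_y$ are locally constant in $y$, the lift $\hat\gamma$ is continuous.

The loop $\gamma$ is null-homotopic in its image, hence in $A\cup B$. By homotopy lifting \cite[Proposition 1.30]{Hatcher}, $\hat\gamma(0)=\hat\gamma(1)$. This says that $a_x(i)=a_x(j)$ if $x\in A$, and that $b_x(i)=b_x(j)$ if $x\in B$. In either case, $i\approx_x j$ by \eqref{numbering}.
\end{proof}

We can now prove Erickson's theorem. He assumes that the map $\psi_0$ below is a geometric embedding, but injectivity plays no role.

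\begin{theorem}\label{universal}
Let $(\mathscr{Q},\upsilon)$ be a Cartan geometry of type $(G,H)$, let $\varphi\in\Aut(\mathscr{Q},\upsilon)$, and let $\psi_0:(q^{-1}(U),\omega)\to(\mathscr{Q},\upsilon)$ be a geometric map with $\varphi(\psi_0(e))=\psi_0(\alpha(e))$. Then $\psi_0$ extends uniquely to a geometric map
\[
\psi:(\mathscr{F},\sigma^*\omega)\to(\mathscr{Q},\upsilon)
\]
satisfying $\psi\circ\tilde\alpha=\varphi\circ\psi$.
\end{theorem}

\begin{proof}
For each $i\in\mathbb{Z}$, consider the geometric map
\[
\psi_i:=\varphi^i\circ\psi_0\circ\alpha^{-i}:q^{-1}(U_i)\to\mathscr{Q}.
\]
Since $[i,u]=\tilde\alpha^i[0,\alpha^{-i}(u)]$, the only possible extension is $\psi[i,u]:=\psi_i(u)$.

To see that this is well defined, declare $i\approx_x j$ when $x\in U_i\cap U_j$ and $\psi_i=\psi_j$ on the fiber over $x$. This is a gluing, and it satisfies (G2) by Lemma \ref{rigidity}. It satisfies (G1) by $H$-equivariance, because
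\[
\psi_i(\alpha^{i+1}(e))=\varphi^i(\psi_0(\alpha(e)))=\varphi^{i+1}(\psi_0(e))=\psi_{i+1}(\alpha^{i+1}(e)).
\]
By Lemma \ref{monodromy}, $[i,u]=[j,u]$ therefore implies $\psi_i(u)=\psi_j(u)$.

On the $i$th copy, $\psi=\psi_i\circ\sigma$, so $\psi$ is geometric. Lastly, $\psi_{i+1}\circ\alpha=\varphi\circ\psi_i$ gives $\psi\circ\tilde\alpha=\varphi\circ\psi$.
\end{proof}

It may help to see why the covering $E$ is needed. A thin null-homotopy need not lift along a local diffeomorphism, even if its initial loop does. Under $(-1,2)\to\mathbb{R}/\mathbb{Z}$, the loop from $0$ to $1$ and back projects onto the whole circle. A thin null-homotopy of the projection can pass through a loop that winds five times before turning back, and that loop has no lift. (For the same reason, the lifting of a given homotopy from $G$ in the proof of \cite[Lemma 3.11]{Erickson} requires further justification.) Completing the partial bijections to permutations removes this obstacle, because every homotopy in $A\cup B$ lifts to $E$.

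\subsection{A remark on simplifying the sprawl definition}

Section 3.4 of \cite{Erickson} raises the question of whether the sprawl has a simpler definition. Proposition \ref{admissible} and Lemma \ref{monodromy} together provide one.

\begin{proposition}
Sprawl-equivalence is the smallest admissible gluing.\qed
\end{proposition}

Concretely, start from the na\"ive gluing, and alternate between two operations: spread each identification over its component of $U_i\cap U_j$, and take the transitive closure above each point. Every stage is contained in every admissible gluing, and the union of the stages is admissible, so that union is sprawl-equivalence. We make no claim about the number of stages needed in a given example.

The proposition also shows that the regularity of the null-homotopies is immaterial. If they are required to be piecewise smooth, the proofs of Proposition \ref{admissible} and Lemma \ref{monodromy} are unchanged, and we obtain the same sprawl.

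\end{document}
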